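\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[left=3.5cm,right=3.5cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem*{mthm}{Main Theorem}
\newtheorem{definition}[prop]{Definition}
\newtheorem{claim}[prop]{Claim}
\newtheorem{obs}[prop]{Observation}
\newtheorem{prob}[prop]{Problem}
\newcommand{\mc}[1]{\mathcal{#1}}

\title{Minors, immersions and better-quasi-orders of infinite tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C20, 05C63, 05C83, 06A07}
\keywords{tournament, semicomplete digraph, minor, immersion, better-quasi-order}

\begin{document}

\begin{abstract}
Let $H$ be any finite digraph. We prove that the countable tournaments with no $H$ minor are better-quasi-ordered by minors, and that those with no strong immersion of $H$ are better-quasi-ordered by strong immersion. Both statements extend to semicomplete digraphs of any size whose transitive subtournaments are $\sigma$-scattered. This is the tournament counterpart of a theorem of R.~Thomas on infinite graphs, with no planarity condition on $H$.
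\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How much of a well-quasi-ordering theorem survives when the structures are allowed to be infinite? Recall that a quasi-order is a \emph{well-quasi-order} (wqo) if every sequence $x_1,x_2,\dots$ has $i<j$ with $x_i\leq x_j$. Finite graphs are wqo by minors and by weak immersion \cite{gm20,gm23}, and both statements fail for uncountable graphs \cite{thomas88,andreae}. R.~Thomas conjectured that countable graphs are wqo by minors, and he proved the following.

\begin{theorem}[\cite{thomas89}]\label{thm:thomas}
If $G_1,G_2,\dots$ are graphs and $G_1$ is finite and planar, then $G_i$ is a minor of $G_j$ for some $i<j$.
\end{theorem}

It is not known whether planarity can be dropped here, even if all the graphs are countable.

Finite digraphs are not wqo by the directed versions of these relations, but finite tournaments are. Let us define the two relations. A digraph $D$ is a \emph{minor} of $D'$ if there are pairwise disjoint, nonempty, finite sets $M_v\subseteq V(D')$ for $v\in V(D)$, each inducing a strongly connected digraph, such that $D'$ has an arc from $M_u$ to $M_v$ whenever $uv$ is an arc of $D$. We say that $D$ is \emph{strongly immersed} in $D'$ if there are an injection $\varphi:V(D)\to V(D')$ and pairwise arc-disjoint paths, one from $\varphi(u)$ to $\varphi(v)$ for each arc $uv$ of $D$, with no inner vertex in the range of $\varphi$. A digraph is \emph{semicomplete} if any two vertices are joined by at least one arc.

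\begin{theorem}[\cite{ks,cs,bpp}]\label{thm:finite}
Finite semicomplete digraphs are wqo by minors, and also by strong immersion.
\end{theorem}

The statement on minors is due to I.~Kim and P.~Seymour. The one on immersion was proved by M.~Chudnovsky and Seymour for tournaments, and by F.~Barbero, C.~Paul and M.~Pilipczuk in general.

We ask whether Theorem \ref{thm:finite} extends to infinite digraphs in the way that Theorem \ref{thm:thomas} extends its finite version. There is a new obstacle. Transitive tournaments are the same as chains (linear orders), and on these both relations reduce to embeddability. So even the acyclic case is Fra\"iss\'e's conjecture, which was proved by R.~Laver \cite{laver}. Laver's theorem covers all \emph{$\sigma$-scattered} chains, that is, countable unions of subchains which contain no copy of $\mathbb Q$. Call a semicomplete digraph \emph{$\sigma$-scattered} if each of its induced transitive tournaments is a $\sigma$-scattered chain. Every countable semicomplete digraph has this property.

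Our result is stated for \emph{better-quasi-orders} (bqo), the strengthening of wqo introduced by C.~St.~J.~A.~Nash-Williams \cite{nw}.

\begin{mthm}
Let $H$ be any finite digraph.
\begin{enumerate}
\item The $\sigma$-scattered semicomplete digraphs which do not have $H$ as a minor are bqo by minors.
\item The $\sigma$-scattered semicomplete digraphs in which $H$ is not strongly immersed are bqo by strong immersion.
\end{enumerate}
Both statements remain true if the vertices carry labels from a bqo.
\end{mthm}

Part (1) also holds if we allow the sets $M_v$ to be infinite, since this enlarges the quasi-order and does not change the finite minors of a digraph. On the other hand, some assumption on transitive subtournaments is necessary (see Section \ref{sec:chains}).

In particular, the tournament version of Theorem \ref{thm:thomas} holds with an arbitrary finite first term.

\begin{cor}\label{cor:seq}
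Let $D_1,D_2,\dots$ be countable semicomplete digraphs with $D_1$ finite. Then $D_i$ is a minor of $D_j$ for some $i<j$, and $D_{i'}$ is strongly immersed in $D_{j'}$ for some $i'<j'$.
\end{cor}

Indeed, either a later term contains $D_1$, or the Main Theorem applies to $D_2,D_3,\dots$ with $H=D_1$. We also obtain finite obstruction sets for properties of infinite digraphs.

\begin{cor}
Let $\mc K$ be a class of countable semicomplete digraphs which is closed under taking semicomplete minors and omits some finite semicomplete digraph $H$. Then, among countable semicomplete digraphs, $\mc K$ is defined by finitely many excluded minors. The same holds for strong immersion.
\end{cor}

Here we exclude $H$, together with a finite basis for those non-members of $\mc K$ which do not contain $H$.

We know of no earlier well-quasi-ordering theorem for infinite tournaments under these relations, beyond what follows from results on embeddability. We stress that we do \emph{not} prove that all countable tournaments are wqo. That analogue of Thomas's conjecture remains open.

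Several ideas in the proof are borrowed. The use of compactness and bqo theory follows Thomas \cite{thomas89}. Cutting at minimum cuts and stretching along Menger paths is the method of \cite{cs,ks}. From \cite{ks} we also take the induction on the minimum order of a cut, and the device of recording adjacencies to a few vertices in the labels. The labels record 2-cycles as in \cite{bpp}. Those proofs start from a linked decomposition, found by a finite extremal argument. We replace it by a layering in which all minimum cuts are local.

Section \ref{sec:outline} gives the plan and Section \ref{sec:prelim} collects the tools. The proof occupies Sections \ref{sec:layers}--\ref{sec:glue}. We close with an appendix on the role of chains and some open problems.

\subsection*{Notations and terminology}
Digraphs have no loops or parallel arcs, but may have 2-cycles. Paths are finite and directed. We write $V$ for $V(D)$, $u\to v$ if $uv$ is an arc, and $D[W]$ for the subdigraph induced on $W$. \emph{Strong} means strongly connected. A class is \emph{hereditary} if it is closed under induced subdigraphs.

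We prove the two parts of the Main Theorem together, and speak of the \emph{minor case} and the \emph{immersion case} where they differ. One of the two cases is fixed throughout.

\section{An outline of the main theorem}\label{sec:outline}

By compactness, a semicomplete digraph which excludes $H$ has a vertex ordering of bounded width. The ordering may have a complicated order type. We use induction on the width $k$, for all bqos of labels at once. Laver's theorem reduces the problem to strong digraphs, and the rest has three parts.

\subsection*{Part I - outline}
A strong digraph of width $k$ splits into layers indexed by an interval of $\mathbb Z$, so that no arc goes back by more than one layer. Apart from a single vertex, each layer has width at most $k-1$.

\subsection*{Part II - outline}
A minimum cut between two distant layers is confined to a bounded number of consecutive layers. Hence, if no short stretch of layers has a cut of order less than $m$, then cuts of order $m$ in different stretches are joined by $m$ disjoint paths.

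\subsection*{Part III - outline}
We choose a maximal well-spaced family of cuts of the least order $m$. The pieces between them are handled by downward induction on $m$. We then embed one sequence of pieces into another, and cross the skipped pieces along the paths from Part II.

\section{Further preliminaries}\label{sec:prelim}

We need only the following facts about bqos. The first is standard \cite{nw,simpson}, and the second is Laver's theorem \cite{laver}.

\begin{enumerate}[(B1)]
\item Every bqo is a wqo. A finite set ordered by equality is a bqo. A product of two bqos is a bqo, and so is a quasi-order which is the union of two bqo subclasses. If $Q$ is a bqo and $g:P\to Q$ is such that $g(x)\leq g(y)$ implies $x\leq y$, then $P$ is a bqo.
\item If $Q$ is a bqo, then the $Q$-labelled $\sigma$-scattered chains form a bqo. Here $(\Gamma,\ell)\leq(\Gamma',\ell')$ if there is a strictly increasing $f:\Gamma\to\Gamma'$ with $\ell(x)\leq\ell'(f(x))$ for all $x$.
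\end{enumerate}

A \emph{model} of $D$ in $D'$ is a system of sets or paths as in the definition of a minor or a strong immersion. In the minor case, we also choose a vertex $\varphi(v)\in M_v$ for each $v$. In both cases we call $\varphi(v)$ the \emph{root} of $v$. If the vertices are labelled from a quasi-order $Q$, then $D\leq D'$ means that there is a model in which the label of each $v$ is at most the label of $\varphi(v)$. This is a quasi-order.

\begin{definition}
A class $\mc C$ of semicomplete digraphs is \emph{tame} if, for every bqo $Q$, the $Q$-labelled members of $\mc C$ form a bqo.
\end{definition}

By (B1), subclasses and finite unions of tame classes are tame.

For $I\subseteq V$, an \emph{entry} of $I$ is a vertex of $I$ with an in-neighbour outside $I$. Let $\partial_D(I)$ be the number of entries of $I$ in the minor case, and the number of arcs from $V\setminus I$ to $I$ in the immersion case. In either case, $I$ has at most $\partial_D(I)$ entries. We say that $D$ has \emph{width at most $k$} if $V$ has a linear order with $\partial_D(I)\leq k$ for every initial segment $I$. Let $\mc W_k$ be the class of $\sigma$-scattered semicomplete digraphs of width at most $k$. It is hereditary.

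\begin{lemma}\label{lm:compact}
For every finite digraph $H$ there is a $k$ such that each semicomplete digraph with no model of $H$ has width at most $k$.
\end{lemma}

\begin{proof}
Consider finite digraphs first. In the immersion case our width is the cutwidth, and the statement is a theorem of Chudnovsky, Fradkin and Seymour \cite{cfs} (see also \cite[Lemma 1]{bpp}).

In the minor case, finite semicomplete digraphs with no $H$ minor have bounded path-width; this is \cite[1.4]{ks}, which rests on \cite{fs}. That is, for some $k=k(H)$ the vertex set is covered by sets $W_1,\dots,W_n$ of size at most $k$ with two properties. Each vertex lies in consecutive sets, and for each arc $uv$ there are $i\leq j$ with $u\in W_i$ and $v\in W_j$. (We list the sets in the opposite order to \cite{ks}.) Order the vertices by the first set containing them, breaking ties arbitrarily. Given a proper initial segment $I$, let $W_t$ be the first set not contained in $I$. An entry of $I$ appears in a set with index at most $t$, and also in one with index at least $t$. So all entries of $I$ lie in $W_t$.

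Now let $D$ be infinite. For a finite $F\subseteq V$, let $K_F$ be the set of linear orders of $V$ whose restriction to $F$ shows that $D[F]$ has width at most $k$. These are nonempty closed sets in the compact space of linear orders of $V$, and $K_{F\cup F'}\subseteq K_F\cap K_{F'}$. Any order in their intersection works, since $\partial_D(I)>k$ would be witnessed by finitely many vertices.
\end{proof}

It therefore suffices to prove that each $\mc W_k$ is tame. The next lemma covers all the steps in which nothing has to be stretched.

For a class $\mc C$ and $c\in\mathbb N$, let $\mc C[c]$ consist of the semicomplete digraphs $D$ which have a partition $(V_x)_{x\in\Gamma}$, indexed by a $\sigma$-scattered chain, and a set $Z$ of at most $c$ vertices such that
\begin{enumerate}[(i)]
\item $D[V_x]\in\mc C$ for every $x$, and
\item every arc from $V_y$ to $V_x$ with $x<y$ has an end in $Z$.
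\end{enumerate}

\begin{lemma}\label{lm:sum}
If $\mc C$ is tame, then so is $\mc C[c]$.
\end{lemma}

\begin{proof}
Let $Q$ be a bqo and let $D\in\mc C[c]$ be $Q$-labelled. Enumerate $Z$ as $z_1,z_2,\dots$ and give each vertex $v$ the colour
\[
\bigl(\{i:v=z_i\},\ \{i:v\to z_i\},\ \{i:z_i\to v\}\bigr).
\]
The colours come from a finite set $K$ which depends only on $c$; order it by equality. Let $g(D)$ be the chain $\Gamma$ in which $x$ is labelled by the $(Q\times K)$-labelled digraph $D[V_x]$. By (B2), the values of $g$ lie in a bqo. So by (B1), it is enough to show that $g(D)\leq g(D')$ implies $D\leq D'$.

We are given a strictly increasing $f$ and a model of each $D[V_x]$ in $D'[V'_{f(x)}]$, respecting labels and colours. Take the union of these models, and let $uv$ be an arc between different parts. We claim that $\varphi(u)\to\varphi(v)$.

If $u=z_i$, then $\varphi(u)=z'_i$ and the claim follows from the colour of $v$. The case $v\in Z$ is symmetric. Otherwise, the part of $u$ precedes that of $v$. Then the part of $\varphi(u)$ precedes that of $\varphi(v)$, and neither root is in $Z'$. So $\varphi(v)\varphi(u)$ is not an arc, and the claim follows as $D'$ is semicomplete.

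The arcs $\varphi(u)\varphi(v)$ are distinct and lie in no part, so they complete the union to a model of $D$ in either case.
\end{proof}

\section{Part I: layering a strong digraph}\label{sec:layers}

\begin{definition}
A \emph{$(\mc C,k)$-layering} of a semicomplete digraph $D$ is a partition of $V$ into nonempty \emph{layers} $(B_i)_{i\in J}$, where $J$ is an interval of $\mathbb Z$, such that
\begin{enumerate}[(L1)]
\item $D[B_i]\in\mc C$ for all $i$,
\item there is no arc from $B_j$ to $B_i$ if $j\geq i+2$, and
\item $\partial_D(B_{\leq i})\leq k$ for all $i$.
\end{enumerate}
\end{definition}

Here $B_{\leq i}=\bigcup_{j\leq i}B_j$, and we use $B_{\geq i}$, $B_{<i}$ and $B_{>i}$ similarly. By (L2), if $j\geq i+2$ then $u\to v$ for all $u\in B_i$ and $v\in B_j$.

For $k\geq1$, let $\mc C_k$ be the class of semicomplete digraphs which belong to $\mc W_{k-1}$ after deleting at most one vertex. This class is hereditary, and $\mc C_k\subseteq\mc W_{k-1}[1]$.

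\begin{theorem}\label{thm:layers}
If $k\geq1$, then every strong $D\in\mc W_k$ has a $(\mc C_k,k)$-layering.
\end{theorem}

\begin{proof}
We may assume that $|V|\geq2$. Fix an order of width at most $k$ and a nonempty proper initial segment $I_0$. Define initial segments $I_n$ for $n\in\mathbb Z$ as follows.
\begin{itemize}
\item For $n\geq0$, let $I_{n+1}$ be the least initial segment containing $I_n$ and all in-neighbours of its vertices.
\item For $n\leq0$, let $I_{n-1}$ consist of the vertices of $I_n$ which lie strictly below every entry of $I_n$.
\end{itemize}
For every $n\in\mathbb Z$, the set $I_{n+1}$ contains $I_n$ and all its in-neighbours. So $\bigcup_nI_n$ and $\bigcap_nI_n$ have no entries. As $D$ is strong, they equal $V$ and $\emptyset$, respectively. For the same reason, $I_{n-1}=I_n$ only if this set is $\emptyset$ or $V$. Thus the nonempty sets $B_n=I_n\setminus I_{n-1}$ partition $V$ and are indexed by an interval $J$. They satisfy (L2) and (L3).

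To check (L1), suppose first that $n\in J$ and $n\geq1$. Let $I$ be a proper initial segment of $B_n$. By the minimality of $I_n$, there is an arc from $B_n\setminus I$ to $I_{n-1}$. This arc enters $I_{n-1}\cup I$ and its head is not in $I$. Hence
\[
\partial_{D[B_n]}(I)\leq\partial_D(I_{n-1}\cup I)-1\leq k-1,
\]
and so $D[B_n]\in\mc W_{k-1}$.

Now suppose that $n\in J$ and $n\leq0$. Then $I_n$ is nonempty and proper, so it has between $1$ and $k$ entries. The least of them, say $h$, is the least vertex of $B_n$. If $I$ is an initial segment of $B_n\setminus\{h\}$, then $h$ is an entry of $I_{n-1}\cup\{h\}\cup I$ and $h\notin I$. The same count shows that $D[B_n\setminus\{h\}]\in\mc W_{k-1}$.
\end{proof}

\section{Part II: minimum cuts are local}\label{sec:cuts}

In this section, $D$ has a fixed $(\mc C,k)$-layering $(B_i)_{i\in J}$, and $r=k+5$.

A \emph{cut} is a pair $(X,Y)$ of disjoint vertex sets, subject to the following.
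\begin{itemize}
\item In the minor case, there is no arc from $Y$ to $X$. The \emph{ports} of the cut are the vertices outside $X\cup Y$.
\item In the immersion case, $X\cup Y=V$. The \emph{ports} are the arcs from $Y$ to $X$.
\end{itemize}
In both cases, every path from $Y$ to $X$ contains a port. The \emph{order} of a cut is its number of ports.

For $i,j\in J$ with $j\geq i+2$, an \emph{$(i,j)$-cut} is a cut with $B_{\leq i}\subseteq X$ and $B_{\geq j}\subseteq Y$. There is always one of order at most $k$: take $Y=B_{\geq i+2}$ and $X=B_{\leq i+1}$, and in the minor case remove from $X$ its entries, which lie in $B_{i+1}$. Whenever $p,p+r\in J$, we let $w(p)$ be the least order of a $(p,p+r)$-cut. So $w(p)\leq k$.

\begin{obs}\label{obs:position}
If $(X,Y)$ is a $(p,p+r)$-cut, then $X\subseteq B_{<p+r}$ and $Y\subseteq B_{>p}$. In the minor case, the ports lie in layers $B_i$ with $p<i<p+r$. In the immersion case, (L2) shows that both ends of each port lie in layers $B_i$ with $p\leq i\leq p+r$.
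\end{obs}

\begin{obs}\label{obs:restrict}
The layers indexed by a subinterval of $J$ form a $(\mc C,k)$-layering of the digraph that they induce. Passing to this layering does not decrease any value $w(p)$ which is still defined.
\end{obs}

Indeed, given a $(p,p+r)$-cut of the smaller digraph, add the missing lower layers to $X$ and the missing higher layers to $Y$. By (L2) and Observation \ref{obs:position}, this creates no new arc from $Y$ to $X$.

\begin{lemma}\label{lm:local}
Suppose that $w(p)\geq m$ whenever $w(p)$ is defined. If $i,j\in J$ and $j\geq i+r$, then every $(i,j)$-cut has order at least $m$.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be an $(i,j)$-cut of least order. Let $a\in J$ be largest with $B_{\leq a}\subseteq X$, and let $b\in J$ be least with $B_{\geq b}\subseteq Y$. Then $i\leq a<b\leq j$. It suffices to show that $b-a\leq r$, because then $(X,Y)$ is a $(p,p+r)$-cut for some $p$ with $[a,b]\subseteq[p,p+r]\subseteq[i,j]$.

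In the minor case, let $B_t$ be the last layer which meets $X$. Every vertex of $B_{\leq t-2}$ sends an arc to $X$, so $Y\subseteq B_{\geq t-1}$. By (L2), a port in $B_{\geq t+2}$ could be added to $Y$, and a port in $B_{\leq t-3}$ could be added to $X$. By minimality, there are no such ports. Hence $B_{\leq t-3}\subseteq X$ and $B_{\geq t+2}\subseteq Y$, which gives $b-a\leq5$.

In the immersion case, we may assume that $b-a\geq6$. Pick $y\in B_{a+1}\cap Y$ and $x\in B_{b-1}\cap X$. For each $t$ with $a+3\leq t\leq b-3$, pick $z_t\in B_t$. Then $y\to z_t\to x$, and these $b-a-5$ paths are arc-disjoint. Each of them contains a port, so $b-a-5\leq k$.
\end{proof}

\begin{theorem}\label{thm:links}
Suppose that $w(p)\geq m$ whenever $w(p)$ is defined. Let $q\geq p+r$, let $C=(X,Y)$ be a $(p,p+r)$-cut, and let $\tilde C=(\tilde X,\tilde Y)$ be a $(q,q+r)$-cut, both of order $m$. Put $P=V\setminus(X\cup\tilde Y)$.
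\begin{enumerate}
\item In the minor case, $D[P]$ contains $m$ disjoint paths, each from a port of $\tilde C$ to a port of $C$.
\item In the immersion case, there are $m$ arc-disjoint paths with all inner vertices in $P$, each beginning with a port of $\tilde C$ and ending with a port of $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S=B_{\geq q+r}$ and $T=B_{\leq p}$. Suppose that we could destroy all paths from $S$ to $T$ by deleting fewer than $m$ vertices outside $S\cup T$ (in the minor case), or fewer than $m$ arcs (in the immersion case). Then the vertices still reachable from $S$ would be the second side of a $(p,q+r)$-cut of order less than $m$. This contradicts Lemma \ref{lm:local}.

Menger's theorem holds in infinite digraphs when $m$ is finite. So there are $m$ paths from $S$ to $T$ which are disjoint outside $S\cup T$, respectively arc-disjoint. Each contains a port of $C$, and so exactly one, as $C$ has only $m$ ports. Hence each path stays in $Y$ before this port and in $X$ after it. The same holds for $\tilde C$. By Observation \ref{obs:position}, the ports of $\tilde C$ lie inside $Y$, so on each path the port of $\tilde C$ comes first. The segments between the two ports, including these ports, are as required.
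\end{proof}

\section{Part III: cutting and gluing}\label{sec:glue}

\begin{theorem}\label{thm:glue}
If $\mc C$ is hereditary and tame, then the class of semicomplete digraphs with a $(\mc C,k)$-layering is tame.
\end{theorem}

\begin{proof}
Let $\mc D_m$ be the class of semicomplete digraphs which have a $(\mc C,k)$-layering with $w(p)\geq m$ whenever $w(p)$ is defined. Note that $\mc C\subseteq\mc D_m$ for all $m$. We prove that $\mc D_m$ is tame for $m=k+1,k,\dots,0$; the case $m=0$ is the theorem.

If $m=k+1$, then no $w(p)$ is defined, so there are at most $r$ layers. An arc from a later layer to an earlier layer $B_i$ ends in one of the at most $k$ entries of $B_{\leq i}$. So $\mc D_{k+1}\subseteq\mc C[kr]$, and Lemma \ref{lm:sum} applies.

Suppose now that $\mc D_{m+1}$ is tame. It is enough to show that $\mc D_m\setminus\mc D_{m+1}$ is tame. Let $Q$ be a bqo, and let $D$ be a $Q$-labelled member of this class, with a layering which shows that $D\in\mc D_m$.

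Choose a maximal set of integers $p$ with $w(p)=m$, any two of which differ by at least $r$. This set is nonempty. List it increasingly as $(p_s)_{s\in N}$, where $N$ is an interval of $\mathbb Z$, and fix a $(p_s,p_s+r)$-cut $C_s=(X_s,Y_s)$ of order $m$ for each $s\in N$. By Observation \ref{obs:position},
\[
V\setminus Y_s\subseteq X_t\quad\text{and}\quad V\setminus X_t\subseteq Y_s\qquad\text{for all $s<t$ in $N$.}
\]
Put $X_s=Y_s=\emptyset$ for $s\notin N$. For $s\in N^+=N\cup(N+1)$, define the \emph{piece}
\[
P_s=V\setminus(X_{s-1}\cup Y_s).
\]
The pieces cover $V$: a vertex $v$ lies in $P_s$ for the least $s\in N^+$ with $v\notin Y_s$.

In the minor case, a port of $C_s$ lies in exactly two pieces, $P_s$ and $P_{s+1}$, and a vertex which is not a port lies in exactly one. In the immersion case, the pieces are disjoint, and each port of $C_s$ goes from $P_{s+1}$ to $P_s$ by Observation \ref{obs:position}. These ports are the only arcs from a later piece to an earlier one.

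\begin{claim}\label{clm:pieces}
$D[P_s]\in\mc D_{m+1}[2kr]$ for every $s\in N^+$.
\end{claim}

\begin{proof}
Let $J_s$ consist of those $i\in J$ with $p_{s-1}+r\leq i\leq p_s$, where an undefined bound is omitted. If $p,p+r\in J_s$, then $p$ differs from every $p_t$ by at least $r$. So $w(p)>m$ by maximality. By Observation \ref{obs:restrict}, the layers indexed by $J_s$ induce a member of $\mc D_{m+1}$.

The piece $P_s$ consists of these layers, together with subsets of at most $r-1$ further layers on each side. Each such subset induces a member of $\mc C\subseteq\mc D_{m+1}$. We have split $P_s$ into fewer than $2r$ consecutive parts. By (L3), the arcs from later parts to earlier ones have at most $2kr$ heads.
\end{proof}

Whenever $s-1,s\in N$, fix $m$ paths from $C_s$ to $C_{s-1}$ as in Theorem \ref{thm:links}. Number the ports of one cut from $1$ to $m$, and carry the numbers along these paths to all the other cuts. For $s\leq t$ in $N$, the paths with number $j$ combine into a path $R_j(t,s)$ from the $j$th port of $C_t$ to the $j$th port of $C_s$. (If $s=t$, this is just the port.) For fixed $s$ and $t$, these $m$ paths are disjoint, respectively arc-disjoint. Their inner vertices belong to no pieces other than $P_{s+1},\dots,P_t$.

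Next, we colour each piece $P_s$. The colour of $v\in P_s$ records the following for each $j\leq m$.
\begin{itemize}
\item In the minor case: whether $v$ is the $j$th port of $C_{s-1}$, and whether $v$ is the $j$th port of $C_s$.
\item In the immersion case: whether $v$ is the tail of the $j$th port of $C_{s-1}$, and whether $v$ is the head of the $j$th port of $C_s$. If the latter holds, it also records whether the reverse of this port is an arc.
\end{itemize}
The colours come from a finite set $K$ which depends only on $m$. Let $g(D)$ be the chain $N^+$ in which $s$ is labelled by the $(Q\times K)$-labelled digraph $D[P_s]$. By Claim \ref{clm:pieces}, Lemma \ref{lm:sum} and (B2), the values of $g$ lie in a bqo. It remains to show that $g(D)\leq g(D')$ implies $D\leq D'$.

We use primes for the objects associated with $D'$. We are given a strictly increasing $f:N^+\to(N')^+$ and, for each $s$, a model of $D[P_s]$ in $D'[P'_{f(s)}]$ whose root map $\varphi_s$ respects labels and colours. Call the pieces $P'_{f(s)}$ \emph{used}. For $s\in N$, every integer from $f(s)$ to $f(s+1)-1$ lies in $N'$, so we can define
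\[
L_{s,j}=R'_j\bigl(f(s+1)-1,\ f(s)\bigr)\qquad(1\leq j\leq m).
\]
The inner vertices of $L_{s,j}$ lie only in pieces whose index is strictly between $f(s)$ and $f(s+1)$. In particular, they lie in no used piece, and on no $L_{t,j'}$ with $t\neq s$.

\medskip
\textbf{Case 1: minors.} If $v$ is not a port, keep the set $M_v$ and the root given by the only piece containing $v$.

Suppose that $v$ is the $j$th port of $C_s$. By the colours, $L_{s,j}$ runs from $b=\varphi_{s+1}(v)$ to $a=\varphi_s(v)$. Let $M_v$ be the union of $V(L_{s,j})$ and the two sets assigned to $v$ by the models of $D[P_s]$ and $D[P_{s+1}]$. Let its root be $a$. If $a\neq b$, then $a$ and $b$ are ports of different cuts. By Observation \ref{obs:position}, $b$ then lies at least two layers after $a$, so the arc $ab$ closes $L_{s,j}$ into a cycle. Thus $M_v$ is finite and induces a strong digraph.

Two used pieces can meet only if they are $P'_{f(s)}$ and $P'_{f(s+1)}$ with $f(s+1)=f(s)+1$. They then share just the ports of $C'_{f(s)}$, and each of these is the root of the same vertex in both models. Together with the properties of the paths $L_{s,j}$, this shows that the sets $M_v$ are pairwise disjoint.

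Arcs within a piece are represented by the model of that piece. Suppose that $u$ and $v$ have no piece in common. We may assume that $s<t$, where $P_s$ is the last piece containing $u$ and $P_t$ is the first piece containing $v$. Then $u\in X_s$ and $v\in Y_{t-1}\subseteq Y_s$, so the only arc between them is $uv$. By the colours,
\[
\varphi_s(u)\in X'_{f(s)}\quad\text{and}\quad\varphi_t(v)\in Y'_{f(t)-1}\subseteq Y'_{f(s)}.
\]
Hence $\varphi_s(u)\to\varphi_t(v)$, and this is an arc from $M_u$ to $M_v$.

\medskip
\textbf{Case 2: immersion.} Let $\varphi$ be the union of the maps $\varphi_s$. There are three kinds of arcs to represent.
\begin{enumerate}[(a)]
\item An arc within a piece keeps its path from the model of that piece.
\item If $uv$ is the $j$th port of $C_s$, we use $L_{s,j}$. By the colours, it runs from $\varphi(u)$ to $\varphi(v)$.
\item If $uv$ goes from $P_s$ to $P_t$ with $s<t$, we use the single arc $\varphi(u)\varphi(v)$.
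\end{enumerate}
Let us check that the arc in (c) exists. If not, then $\varphi(v)\varphi(u)$ is an arc from a later piece to an earlier one. So it is the $j$th port of $C'_{f(s)}$ for some $j$, and $f(t)=f(s)+1$. Hence $t=s+1$, and the colours show that $vu$ is the $j$th port of $C_s$. The reverse of this port is an arc, and the colour of $u$ records this. So $\varphi(u)\varphi(v)$ is an arc after all.

The paths in (a) stay within used pieces. The paths in (b) consist of ports and of arcs within unused pieces, and are pairwise arc-disjoint. The arcs in (c) are distinct and go from earlier pieces to later ones. So all our paths are arc-disjoint, and none has an inner vertex in the range of $\varphi$.

\medskip
In both cases the roots respect the $Q$-labels, so $D\leq D'$.
\end{proof}

\begin{cor}\label{cor:tame}
$\mc W_k$ is tame for every $k$.
\end{cor}

\begin{proof}
The members of $\mc W_0$ are the $\sigma$-scattered chains, so $\mc W_0$ is tame by (B2). Suppose that $\mc W_{k-1}$ is tame. Then $\mc C_k$ is tame by Lemma \ref{lm:sum}. By Theorems \ref{thm:layers} and \ref{thm:glue}, the class $\mc S$ of strong members of $\mc W_k$ is tame.

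The strong components of any $D\in\mc W_k$ form a chain in which all arcs between components point forward. Choosing one vertex from each component gives an induced transitive tournament, so this chain is $\sigma$-scattered. Thus $\mc W_k\subseteq\mc S[0]$, and Lemma \ref{lm:sum} applies again.
\end{proof}

Lemma \ref{lm:compact} and Corollary \ref{cor:tame} together prove the Main Theorem.

\section{Appendix: the role of chains}\label{sec:chains}

Theorem \ref{thm:thomas} holds for all infinite graphs, whereas we assumed that our digraphs are $\sigma$-scattered. This assumption cannot simply be removed. There is an infinite sequence of subchains of $\mathbb R$ which is strictly decreasing under embeddability \cite{dm,sierpinski}. View these as transitive tournaments and put a directed triangle in front of them. The resulting sequence violates both conclusions of Corollary \ref{cor:seq}.

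However, chains are the only obstacle. For a hereditary class $\mc L$ of chains and a finite digraph $H$, let $\mc F(\mc L,H)$ be the class of semicomplete digraphs which have no model of $H$, and all of whose induced transitive tournaments belong to $\mc L$.

\begin{theorem}
If $H$ contains a directed cycle, then $\mc F(\mc L,H)$ is tame if and only if $\mc L$ is tame.
\end{theorem}

\begin{proof}
Since $H$ has a cycle, $\mc L\subseteq\mc F(\mc L,H)$, which gives one direction. Conversely, suppose that $\mc L$ is tame. We used only two properties of the class of $\sigma$-scattered chains: it satisfies (B2), and it contains all intervals of $\mathbb Z$. The union of $\mc L$ with the class of countable chains has both properties. So the proof of the Main Theorem applies with this union in place of the $\sigma$-scattered chains.
\end{proof}

\section{Open problems}

The main question is whether the excluded finite digraph is needed.

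\begin{prob}
Are all countable tournaments wqo by minors (with the sets $M_v$ allowed to be infinite), or by strong immersion?
\end{prob}

By the Main Theorem, in any counterexample each finite digraph is contained in all but finitely many terms of the sequence. Our proof does not reach such sequences, because the number of colours grows with the width. This difficulty is already present for finite digraphs with labels.

\begin{prob}
Is the class of all finite tournaments tame, for either relation?
\end{prob}

Finally, Lemma \ref{lm:sum} allows a few vertices to carry infinitely many backward arcs, even in the immersion case. This suggests that part (2) of the Main Theorem may hold under the hypothesis of part (1).

\begin{prob}
Let $H$ be a finite digraph. Are the countable tournaments with no $H$ minor wqo by strong immersion?
\end{prob}

\end{document}
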